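\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\rD}{{\rm D}}
\newcommand{\rH}{{\rm H}}
\newcommand{\rS}{{\rm S}}
\newcommand{\gain}{{\sf gain}}
\newcommand{\Opt}{{\sf Opt}}
\newcommand{\pro}{{\sf pro}}
\newcommand{\rej}{{\sf rej}}
\newcommand{\act}{{\sf act}}
\newcommand{\rk}{{\sf r}}
\newcommand{\cl}{{\sf cl}}
\title{Minimum-Cost Stable Common Independent Sets\\ under Partially Ordered Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kamiyama gave a polynomial-time algorithm that finds a super-stable common independent set of two matroids whenever one exists, and later extended it to non-uniform stability, which includes strong stability. Both algorithms require complete preferences and return a single solution. We allow arbitrary preorders as preferences, and we compute a compact representation of all the solutions. This gives a strongly polynomial-time algorithm for finding a solution of minimum cost and a linear description of the convex hull of the solutions. The results hold more generally for valuated matroids and M$^\natural$-concave valuations. We also prove that transitivity cannot be dropped on even one side unless ${\rm P}={\rm NP}$, in contrast to the case of matchings.
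\end{abstract}

\section{Introduction}

In the stable matching problem of Gale and Shapley~\cite{GS62}, preferences are strict and the feasible solutions are the matchings of a bipartite graph. Irving~\cite{I94} introduced super-stability and strong stability for preferences with ties, and Fleiner~\cite{F03} replaced matchings by common independent sets of two matroids. Kamiyama~\cite{K22} combined these ideas and showed that the existence of a super-stable common independent set can be decided in polynomial time. He recently extended this to non-uniform stability~\cite{K26}, in which each element is subject to the condition of either super-stability or strong stability. We strengthen these theorems in two directions.

The first direction concerns the preferences. In \cite{K22,K26}, any two elements are comparable. We assume only reflexivity and transitivity, so two elements may be strictly ordered, tied, or incomparable. Incomparability models missing information, and a solution has to be stable however that information is filled in. In fact, we work in a larger model, in which each side has a valuated matroid and a list of possible linear corrections to it.

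The second direction concerns the output. The algorithms of \cite{K22,K26} return one solution, whereas we describe all of them. This lets us optimize a linear cost, and hence also force or forbid given elements. The optimization problem contains both the minimum-cost stable matching problem and the minimum-cost common base problem.

Our contributions are as follows. The first three hold for two matroids with arbitrary preorders under non-uniform stability, and also in the valuated model.
\begin{itemize}
\item We can decide in polynomial time whether a stable solution exists (Theorem~\ref{thm:exist}).
\item The stable solutions fall into classes that form a distributive lattice. Each class is a product of families of common bases, and the factors are drawn from one list shared by all the classes. This representation can be computed in polynomial time (Theorem~\ref{thm:rep}).
\item We can find a minimum-cost stable solution in strongly polynomial time (Theorem~\ref{thm:cost}), and we give a linear description of the convex hull of the stable solutions (Theorem~\ref{thm:polytope}).
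\item Deciding whether a super-stable common independent set exists is NP-complete if one side has a linear order and the other has an acyclic relation. For strong stability, it is NP-complete if incomparable elements are treated as tied on even one side (Theorem~\ref{thm:hard}).
\end{itemize}
Appendix~\ref{app:M} treats M$^\natural$-concave valuations. To our knowledge, polynomial-time optimization was not known even for the model of \cite{K22}. We do not try to optimize the degree of the running time.

\subsection{Related work}

The closest results are \cite{K22,K26}. Kamiyama also studied many-to-one strong stability under matroid constraints~\cite{K22b} and super-stability for generalized matroids~\cite{Kg}. Like the algorithms of \cite{I94,K22b,K26}, our algorithm repeatedly rejects a critical set. What is new in it is the pair of matroids that defines this set, which accommodates incomparability and valuations. Weak stability for matroids with partial orders was studied by Cs\'aji, Kir\'aly, and Yokoi~\cite{CKY}.

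For one-to-one matchings with ties, the lattice structure was studied by Manlove~\cite{M02} and by Kunysz, Paluch, and Ghosal~\cite{KPG16}. Polyhedral descriptions are due to Kunysz~\cite{Ku18} for strong stability, Hu and Garg~\cite{HG21} for super-stability (also with partial orders), and Kamiyama~\cite{K24} for non-uniform stability. Cseh and Juhos~\cite{CJ18}, extending \cite{IMS03,FGK16}, classified the complexity of the existence problems for matchings according to the type of preferences. The two cases in Theorem~\ref{thm:hard} are polynomial-time solvable in their setting.

For strict preferences, lattice theorems beyond matchings were proved by Alkan~\cite{A02}, Fleiner~\cite{F03}, and Murota and Yokoi~\cite{MY15}. The first step of Lemma~\ref{lem:lattice} adapts their counting argument. Fleiner~\cite{F03} also described the polytope for two matroids with strict preferences. Optimization over stable matchings by a minimum cut goes back to Irving, Leather, and Gusfield~\cite{ILG87}; see \cite{FZ20,Ka25} for choice functions. For M$^\natural$-concave valuations with ties, Imamura and Kawase~\cite{IK26} obtained a distributive lattice of fractional allocations. Those allocations always exist, while our solutions are integral and may not exist.

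\section{Preliminaries}

We write $X+e$ for $X\cup\{e\}$, $X-e$ for $X\setminus\{e\}$, and $\chi_X$ for the characteristic vector of $X$. For a vector $w$, let $w(X):=\sum_{e\in X}w(e)$. The rank function and the closure operator of a matroid ${\bf N}$ are $\rk_{\bf N}$ and $\cl_{\bf N}$. Restriction and contraction are denoted by ${\bf N}|X$ and ${\bf N}/X$. The symbol $\rS$ ranges over the two sides $\rD$ and $\rH$.

\begin{lemma}[Edmonds; see {\cite[Chapter~41]{S03}}]\label{lem:edmonds}
Let ${\bf N}_1,{\bf N}_2$ be matroids on $E$ given by independence oracles.
\begin{enumerate}
\item[\rm (i)] The maximum size of a common independent set is the minimum of $\rk_{{\bf N}_1}(E\setminus A)+\rk_{{\bf N}_2}(A)$ over $A\subseteq E$. There is a unique inclusion-wise minimal minimizer, called the {\em critical set} of $({\bf N}_1,{\bf N}_2)$.
\item[\rm (ii)] A maximum common independent set, the critical set, and a minimum-cost common base (if there is a common base) can be found in strongly polynomial time.
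\item[\rm (iii)] If both matroids have rank $k$, then the convex hull of the common bases consists of the vectors $x\ge0$ with $x(E)=k$ and $x(A)\le\min\{\rk_{{\bf N}_1}(A),\rk_{{\bf N}_2}(A)\}$ for all $A\subseteq E$.
\end{enumerate}
\end{lemma}

\subsection{Problem formulation}

In the {\em ordinal model}, the input consists of two matroids ${\bf M}_\rS=(E,\mathcal I_\rS)$ given by independence oracles, two reflexive and transitive relations $\succsim_\rS$ on $E$, and a partition of $E$ into possibly empty sets $E_1,E_2$. We write $e\succ_\rS f$ if $e\succsim_\rS f$ and $f\not\succsim_\rS e$.

Let $I$ be a common independent set. If $I+e\notin\mathcal I_\rS$, put ${\sf D}_\rS(e,I):=\{f\in I\mid I+e-f\in\mathcal I_\rS\}$. Define
\begin{align*}
{\bf dom}_\rS(I)&:=\{e\mid I+e\notin\mathcal I_\rS,\ f\succ_\rS e\text{ for all }f\in{\sf D}_\rS(e,I)\},\\
{\bf wdom}_\rS(I)&:=\{e\mid I+e\notin\mathcal I_\rS,\ f\succsim_\rS e\text{ for all }f\in{\sf D}_\rS(e,I)\}.
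\end{align*}
We call $I$ {\em stable} if
\begin{equation}\label{eq:ordinal}
E\setminus I={\bf dom}_\rD(I)\cup{\bf dom}_\rH(I)\cup\bigl(E_2\cap{\bf wdom}_\rD(I)\cap{\bf wdom}_\rH(I)\bigr).
\end{equation}
The case $E_2=\emptyset$ is {\em super-stability}. For complete relations, the case $E_1=\emptyset$ is {\em strong stability}, and the general case is the non-uniform stability of \cite{K26}.

We next define the valuated model. A {\em valuated matroid} of rank $\rho$ on $E$ is a function $u$ from the $\rho$-element subsets of $E$ to $\mathbb R\cup\{-\infty\}$, not identically $-\infty$, with the following property. Here a {\em base} is a set of finite value.
\begin{description}
\item[(V)] For all bases $B,B'$ and every $e\in B\setminus B'$, there is $f\in B'\setminus B$ such that
\[u(B)+u(B')\le u(B-e+f)+u(B'+e-f).\]
\end{description}
For $w\in\mathbb R^E$, the function $u+w\colon B\mapsto u(B)+w(B)$ is again a valuated matroid. For a base $B$ and $e\in E$, let
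\[
\gain_u(e,B):=\max\{u(B')-u(B)\mid e\in B'\subseteq B+e,\ |B'|=\rho\}.
\]
This is $0$ if $e\in B$, and it may be $-\infty$.

In the {\em valuated model}, each side $\rS$ has a valuated matroid $v_\rS$ of rank $\rho\ge1$ on $E$, given by a value oracle and one base. It also has a finite non-empty list $\Omega_\rS\subseteq\mathbb R^E$ of {\em scenarios}. For a base $B$ of $v_\rS$, put
\[
\gamma_\rS(e,B):=\max_{w\in\Omega_\rS}\gain_{v_\rS+w}(e,B).
\]
An element $e$ {\em blocks} a common base $B$ if $\gamma_\rD(e,B)$ and $\gamma_\rH(e,B)$ are both non-negative and at least one is positive. A common base is {\em stable} if no element blocks it. In other words, it is strongly stable under every pair of scenarios. We shall often use that a stable base $B$ satisfies
\begin{equation}\label{eq:stable}
\gamma_\rD(e,B)\ge0\ \Rightarrow\ \gamma_\rH(e,B)\le0,\qquad
\gamma_\rD(e,B)>0\ \Rightarrow\ \gamma_\rH(e,B)<0,
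\end{equation}
and the same implications with $\rD$ and $\rH$ exchanged.

In both models, the goal is to find a stable solution of minimum cost for a given $c\in\mathbb R^E$, or to report that there is no stable solution. Running times count oracle calls and arithmetic operations, as a function of $|E|$ and the number of scenarios.

\begin{lemma}\label{lem:reduction}
From an instance of the ordinal model, we can construct in polynomial time an instance of the valuated model on a set $E\cup U$ such that a $\rho$-element set $B$ is a stable base if and only if $B\cap E$ is a stable common independent set. Every subset of $E$ has the form $B\cap E$ with $|B|=\rho$.
\end{lemma}
\begin{proof}
Let $n:=|E|\ge1$ and $\rho:=n+1$, and let $U$ consist of $n+2$ new elements. Every $\rho$-element set contains an element of $U$ and misses an element of $U$. Put $v_\rS(B):=0$ if $B\cap E\in\mathcal I_\rS$, and $v_\rS(B):=-\infty$ otherwise. The bases are those of a truncation of the direct sum of ${\bf M}_\rS$ and a free matroid, so (V) holds.

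Let $\Omega_\rS:=\{\omega_a\mid a\in E\}$, where $\omega_a$ vanishes on $U$ and
\[
\omega_a(e):=2\,|\{g\in E\mid e\succsim_\rS g\}|+2n\,[e\succsim_\rS a]+[e=a\in E_1]\qquad(e\in E).
\]
A bracket is $1$ if its condition holds and $0$ otherwise. For distinct $e,f\in E$, consider $d(e,f):=\max_a(\omega_a(e)-\omega_a(f))$. If $f\succ_\rS e$, then $d(e,f)\le-2+1<0$. If $e$ and $f$ are tied, then $d(e,f)=[e\in E_1]$. If $f\not\succsim_\rS e$, then the choice $a=e$ shows $d(e,f)>0$.

Let $B$ be a common base and $I:=B\cap E$. All the scenarios are positive on $E$. Hence every $e\in U$ has $\gamma_\rD(e,B)=\gamma_\rH(e,B)=0$ and does not block. Let $e\in E\setminus I$. If $I+e\in\mathcal I_\rS$, then exchanging $e$ for an element of $U$ shows $\gamma_\rS(e,B)>0$. Otherwise $\gamma_\rS(e,B)$ is the maximum of $d(e,f)$ over $f\in{\sf D}_\rS(e,I)$. Thus $\gamma_\rS(e,B)<0$ exactly when $e\in{\bf dom}_\rS(I)$, and $\gamma_\rS(e,B)=0$ exactly when $e\in(E_2\cap{\bf wdom}_\rS(I))\setminus{\bf dom}_\rS(I)$. It follows that no element blocks $B$ if and only if \eqref{eq:ordinal} holds.
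\end{proof}

From here until Section~\ref{sec:hard} we work in the valuated model, and $E$ denotes its ground set.

\subsection{Basics of valuated matroids}

Let $u$ be a valuated matroid. If $X$ contains a base, let $u|X$ agree with $u$ on the subsets of $X$ and be $-\infty$ elsewhere. This is also a valuated matroid.

\begin{lemma}[Dress and Wenzel~\cite{DW90,DW92}; see {\cite[Section~5.2]{Mu00}}]\label{lem:DW}
A base $B$ maximizes $u$ if and only if $\gain_u(e,B)\le0$ for all $e\in E$. The maximizers of $u$ are the bases of a matroid, denoted by $\Opt(u)$. Given any base, a maximizer can be found by polynomially many comparisons of values of $u$.
\end{lemma}

We also use lexicographic objectives such as $(|B\cap Y|,u(B),|B\cap R|)$. This one orders the bases in the same way as the valuated matroid $u+\Lambda\chi_Y+\varepsilon\chi_R$, for large $\Lambda$ and small $\varepsilon>0$. So Lemma~\ref{lem:DW} applies, and the numbers $\Lambda,\varepsilon$ need not be computed. In particular, we can test in polynomial time whether a set contains a base. By appending $|B\cap A|$ to the objective, we can compute the rank of a set $A$ in the matroid of maximizers.

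\begin{lemma}\label{lem:mono}
Let $B,J$ be bases of $u$ such that $\gain_u(e,B)\le0$ for all $e\in J$. Then $\gain_u(e,B)\le\gain_u(e,J)$ for all $e\in E$.
\end{lemma}
\begin{proof}
For $e\in J$ this is the assumption. Let $e\notin J$, and let $B'$ be a base with $e\in B'\subseteq B+e$. By (V), there is $f\in J\setminus B'$ with $u(B')+u(J)\le u(B'-e+f)+u(J+e-f)$. Lemma~\ref{lem:DW} shows that $B$ maximizes $u|(B\cup J)$, so $u(B'-e+f)\le u(B)$. Hence $u(B')-u(B)\le\gain_u(e,J)$.
\end{proof}

\subsection{Basics of scenarios}

Fix a side and omit its subscript. Define
\[
d(e,f):=\max_{w\in\Omega}(w(e)-w(f)),\qquad
\overline\Omega:=\{w\in\mathbb R^E\mid w(e)-w(f)\le d(e,f)\text{ for all }e,f\}.
\]
For $e\notin B$, we have $\gamma(e,B)=\max_{f\in B}\bigl(v(B+e-f)-v(B)+d(e,f)\bigr)$. Therefore
\begin{equation}\label{eq:closure}
\gain_{v+w}(e,B)\le\gamma(e,B)\qquad(w\in\overline\Omega,\ e\in E).
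\end{equation}

Partition $E$ into {\em groups}, where $e$ and $f$ are in the same group if $w(e)-w(f)$ takes the same value for all $w\in\Omega$. The average $\bar w$ of the scenarios satisfies $\bar w(e)-\bar w(f)<d(e,f)$ whenever $e$ and $f$ are in different groups.

For each group $G$, choose $t\in G$ and define $w^G(f):=-d(t,f)$ and $w_G(f):=d(f,t)$ for $f\in E$. Since $d$ satisfies the triangle inequality, both vectors lie in $\overline\Omega$. The definition of a group gives
\begin{equation}\label{eq:extreme}
w^G(e)-w^G(f)=d(e,f),\qquad w_G(f)-w_G(e)=d(f,e)\qquad(e\in G,\ f\in E).
\end{equation}
Thus $w^G$ is the vector in $\overline\Omega$ most favorable to $G$, and $w_G$ is the least favorable. The next lemma lets us treat the groups separately.

\begin{lemma}\label{lem:glue}
Let $u$ be a valuated matroid on $E$, let $A\subseteq E$, and let $w\in\overline\Omega$.
\begin{enumerate}
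\item[\rm (i)] Suppose that for every group $G$, some maximizer $B$ of $u+w^G$ satisfies $B\cap G\subseteq A$. Then $A$ contains a maximizer of $u+w$.
\item[\rm (ii)] Suppose that for every group $G$, some maximizer of $u+w_G$ contains $A\cap G$. Then $A$ is contained in a maximizer of $u+w$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many bases, so it suffices to prove both statements for $(1-\lambda)w+\lambda\bar w$ and let $\lambda$ decrease to $0$. We may therefore assume that $w(e)-w(f)<d(e,f)$ whenever $e$ and $f$ are in different groups.

(i) Choose a maximizer $B$ of $u+w$ with $|B\setminus A|$ minimum. Suppose that $e\in B\setminus A$, and let $G$ be its group. Take a maximizer $B'$ of $u+w^G$ with $B'\cap G\subseteq A$, so that $e\notin B'$. By (V) and \eqref{eq:extreme}, some $f\in B'\setminus B$ satisfies
\[
u(B-e+f)-u(B)\ge u(B')-u(B'+e-f)\ge d(e,f)\ge w(e)-w(f).
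\]
Hence $B-e+f$ also maximizes $u+w$, and equality holds throughout. This forces $f\in G$, and so $f\in A$. This contradicts the choice of $B$.

(ii) Choose a maximizer $B$ of $u+w$ with $|B\cap A|$ maximum. Suppose that $e\in A\setminus B$, and let $G$ be its group. Take a maximizer $B'$ of $u+w_G$ containing $A\cap G$. By (V) and \eqref{eq:extreme}, some $f\in B\setminus B'$ satisfies
\[
u(B+e-f)-u(B)\ge u(B')-u(B'-e+f)\ge d(f,e)\ge w(f)-w(e).
\]
As before, $B+e-f$ maximizes $u+w$ and $f\in G$. Since $f\notin B'$, we have $f\notin A$. This contradicts the choice of $B$.
\end{proof}

\section{Algorithm}

For $R\subseteq E$, a stable base $J$ is {\em $R$-admissible} if $\gamma_\rH(e,J)<0$ for all $e\in R$. Such a base is disjoint from $R$. The algorithm maintains a set $R$ of rejected elements. In the two subroutines below, $R$ is fixed and $X:=E\setminus R$ contains a base of $v_\rD$.

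\subsection{First subroutine}

The first subroutine computes what $\rD$ demands from $X$. With $G$ ranging over the groups of $\rD$, define
\[
{\bf O}^G:=\Opt(v_\rD|X+w^G),\qquad {\bf N}_\rD:=\bigoplus_G{\bf O}^G/(E\setminus G).
\]
Let $Y$ consist of $R$ and all the elements $e$ that lie in a base of ${\bf O}^G$ for the group $G$ containing $e$. Every non-loop of ${\bf N}_\rD$ belongs to $Y\setminus R$.

\begin{lemma}\label{lem:first}
Let $J$ be an $R$-admissible base.
\begin{enumerate}
\item[\rm (i)] $\gamma_\rH(e,J)\le0$ for all $e\in Y$.
\item[\rm (ii)] If $\gamma_\rD(e,J)\le0$, then $e\in\cl_{{\bf N}_\rD}(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the group of $e$ and $u:=v_\rD+w^G$. Recall that $J\subseteq X$.

(i) We may assume $e\notin R$. Then $e$ lies in a maximizer $B$ of $u|X$. By \eqref{eq:closure} and Lemma~\ref{lem:mono}, $\gamma_\rD(e,J)\ge\gain_u(e,J)\ge\gain_u(e,B)=0$. Now apply \eqref{eq:stable}.

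(ii) It suffices to show that $J$ spans $e$ in ${\bf O}^G$, because then $J\cap G$ spans $e$ in ${\bf O}^G/(E\setminus G)$. Suppose not. Then some base $B$ of ${\bf O}^G$ contains $e$ and maximizes $|B\cap J|$ among all the bases of ${\bf O}^G$. By (V), there is $f\in J\setminus B$ with $u(B)+u(J)\le u(B-e+f)+u(J+e-f)$. By \eqref{eq:closure}, $u(J+e-f)\le u(J)$. So $B-e+f$ is a base of ${\bf O}^G$ with more elements of $J$, a contradiction.
\end{proof}

\subsection{Second subroutine}

The second subroutine computes what $\rH$ can accept from $Y$. With $G$ now ranging over the groups of $\rH$, define
\[
v':=v_\rH+\Lambda\chi_Y+\varepsilon\chi_R,\qquad{\bf O}_G:=\Opt(v'+w_G),\qquad{\bf N}_\rH:=\bigoplus_G{\bf O}_G|G.
\]
Here $\Lambda,\varepsilon>0$ are fixed so that, for every $G$, the bases of ${\bf O}_G$ are the bases of $v_\rH$ that lexicographically maximize $(|B\cap Y|,(v_\rH+w_G)(B),|B\cap R|)$.

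\begin{lemma}\label{lem:second}
Let $J$ be an $R$-admissible base, let $A\subseteq Y$, and put $A':=\{e\in A\mid\gamma_\rH(e,J)<0\}$. Then $\rk_{{\bf N}_\rH}(A)\ge\rk_{{\bf N}_\rH}(A')+|J\cap A|$.
\end{lemma}
\begin{proof}
Since ${\bf N}_\rH$ is a direct sum, we may assume that $A$ lies in one group $G$. Put $u:=v_\rH+w_G$. Choose a base $B$ of ${\bf O}_G$ that maximizes $|B\cap A'|$ and, subject to this, $|B\cap J|$. Since $J\cap A'=\emptyset$, it suffices to show that $J\cap Y\subseteq B$.

Suppose that $e\in(J\cap Y)\setminus B$. By (V) and \eqref{eq:closure}, there is $f\in B\setminus J$ such that $B':=B+e-f$ is a base of $v_\rH$ and
\[
u(B')-u(B)\ge u(J)-u(J-e+f)\ge-\gamma_\rH(f,J).
\]
Since $B$ maximizes $|B\cap Y|$, we have $f\in Y$. Thus $\gamma_\rH(f,J)\le0$ by Lemma~\ref{lem:first}(i). Also $|B'\cap Y|=|B\cap Y|$, so $u(B')\le u(B)$. It follows that $u(B')=u(B)$ and $\gamma_\rH(f,J)=0$. In particular, $f\notin R\cup A'$. Hence $B'$ is a base of ${\bf O}_G$ with $|B'\cap A'|\ge|B\cap A'|$ and $|B'\cap J|>|B\cap J|$, a contradiction.
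\end{proof}

\subsection{Description of algorithm}

Algorithm~\ref{alg:main} takes a set $R_0\subseteq E$ as input. For the existence problem we take $R_0=\emptyset$. Other inputs are used in Section~\ref{sec:structure}.

\begin{algorithm}[h]
Set $R:=R_0$.\\
\While{\normalfont $E\setminus R$ contains a base of $v_\rD$}
{
Construct $Y$, ${\bf N}_\rD$, and ${\bf N}_\rH$ for $R$.\\
Find a maximum common independent set $I$ of ${\bf N}_\rD$ and ${\bf N}_\rH$.\\
\If{\normalfont $I$ is a base of ${\bf N}_\rD$}{Output $I$ and halt.}
Find the critical set $A$ of $({\bf N}_\rD,{\bf N}_\rH)$, and set $R:=R\cup A$.
}
Output {\bf null}.
\caption{Finding an $R_0$-admissible base}
\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:iteration}
Whenever Algorithm~\ref{alg:main} computes a critical set $A$, we have $\emptyset\ne A\subseteq Y\setminus R$. Consequently, the algorithm runs in polynomial time.
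\end{lemma}
\begin{proof}
Since $|I|<\rk_{{\bf N}_\rD}(E)$, the empty set is not a minimizer in Lemma~\ref{lem:edmonds}(i). Deleting a loop of ${\bf N}_\rD$ from a minimizer leaves a minimizer, so $A$ contains no such loop. Hence $A\subseteq Y\setminus R$, and there are at most $|E|$ iterations. The set $Y$ and the rank functions of ${\bf N}_\rD,{\bf N}_\rH$ can be evaluated in polynomial time by the remarks after Lemma~\ref{lem:DW}.
\end{proof}

\section{Correctness}

\begin{lemma}\label{lem:output}
Suppose that Algorithm~\ref{alg:main} outputs $I$, and let $R$ be the set of rejected elements at that moment. Then $I$ is an $R$-admissible base, and $\gamma_\rD(e,I)\le0$ for all $e\in X=E\setminus R$.
\end{lemma}
\begin{proof}
For each group $G$ of $\rD$, the set $I\cap G$ is a base of ${\bf O}^G/(E\setminus G)$, so it equals $B\cap G$ for some base $B$ of ${\bf O}^G$. By Lemma~\ref{lem:glue}(i), $I$ contains a maximizer of $v_\rD|X+w$ for each $w\in\overline\Omega_\rD$. Since $I$ is independent in ${\bf N}_\rH$, Lemma~\ref{lem:glue}(ii) shows that $I$ is contained in a maximizer of $v'+w$ for each $w\in\overline\Omega_\rH$. All these maximizers have $\rho$ elements. Therefore $I$ is a common base of $v_\rD$ and $v_\rH$, and it maximizes all these functions.

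On the side $\rD$, this gives $\gamma_\rD(e,I)\le0$ for $e\in X$. If $e\in X\setminus Y$ and $G$ is its group, then $I$ is a base of ${\bf O}^G$ and no base of ${\bf O}^G$ contains $e$. So \eqref{eq:extreme} gives $\gamma_\rD(e,I)=\gain_{v_\rD+w^G}(e,I)<0$.

On the side $\rH$, recall that $I\subseteq Y\setminus R$. For $e\in Y\setminus I$, $f\in I$, and $w\in\Omega_\rH$, the inequality $(v'+w)(I+e-f)\le(v'+w)(I)$ reads
\[
(v_\rH+w)(I+e-f)+\varepsilon\chi_R(e)\le(v_\rH+w)(I).
\]
Thus $\gamma_\rH(e,I)\le0$ for $e\in Y$, and $\gamma_\rH(e,I)<0$ for $e\in R$.

Hence no element of $R$, $X\setminus Y$, or $X\cap Y$ blocks $I$. These three sets cover $E$.
\end{proof}

\begin{lemma}\label{lem:reject}
Every $R_0$-admissible base is $R$-admissible throughout Algorithm~\ref{alg:main}.
\end{lemma}
\begin{proof}
Suppose that $J$ is $R$-admissible and that the critical set $A$ is about to be added to $R$. Put $A':=\{e\in A\mid\gamma_\rH(e,J)<0\}$. We must show that $A'=A$.

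Each $e\in A\setminus A'$ has $\gamma_\rD(e,J)\le0$ by \eqref{eq:stable}, so $J$ spans $e$ in ${\bf N}_\rD$ by Lemma~\ref{lem:first}(ii). Hence $(E\setminus A)\cup(J\cap A)$ spans $E\setminus A'$, and
\[
\rk_{{\bf N}_\rD}(E\setminus A')\le\rk_{{\bf N}_\rD}(E\setminus A)+|J\cap A|.
\]
Lemmas~\ref{lem:second} and \ref{lem:iteration} give $\rk_{{\bf N}_\rH}(A')\le\rk_{{\bf N}_\rH}(A)-|J\cap A|$. The sum of these inequalities shows that $A'$ is also a minimizer in Lemma~\ref{lem:edmonds}(i). By minimality, $A'=A$.
\end{proof}

\begin{theorem}\label{thm:exist}
Algorithm~\ref{alg:main} runs in polynomial time, and it outputs {\bf null} if and only if there is no $R_0$-admissible base. Otherwise it outputs an $R_0$-admissible base $I$ such that $\gamma_\rD(e,I)\le0$ for every element $e$ of every $R_0$-admissible base. In particular, the existence of a stable solution can be decided in polynomial time in both models.
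\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reject}, every $R_0$-admissible base remains inside $E\setminus R$. So none exists if the output is {\bf null}. The rest follows from Lemmas~\ref{lem:reduction}, \ref{lem:iteration}, and \ref{lem:output}.
\end{proof}

\section{Structure and Optimization}\label{sec:structure}

In this section we assume that a stable base exists.

\subsection{Lattice}

\begin{lemma}\label{lem:polarity}
For stable bases $I,J$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm (a)] $\gamma_\rD(e,I)\le0$ for all $e\in J$.
\item[\rm (b)] $\gamma_\rD(e,I)\le\gamma_\rD(e,J)$ for all $e\in E$.
\item[\rm (c)] $\gamma_\rH(e,J)\le0$ for all $e\in I$.
\item[\rm (d)] $\gamma_\rH(e,J)\le\gamma_\rH(e,I)$ for all $e\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying Lemma~\ref{lem:mono} to each scenario gives (a)$\Rightarrow$(b). Under (b), each $e\in I$ has $\gamma_\rD(e,J)\ge0$, so (c) follows from \eqref{eq:stable}. The implications (c)$\Rightarrow$(d)$\Rightarrow$(a) are symmetric.
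\end{proof}

Write $I\le J$ if these conditions hold. This relation is a preorder, and exchanging $\rD$ and $\rH$ reverses it. Its equivalence classes are called {\em classes}, and $[I]$ is the class of $I$. The functions $\gamma_\rD(\cdot,I)$ and $\gamma_\rH(\cdot,I)$ depend only on $[I]$.

\begin{lemma}\label{lem:class}
Let $I$ be a stable base and $X_\rS:=\{e\mid\gamma_\rS(e,I)\le0\}$. Then $[I]$ is the set of common bases of $\Opt(v_\rD|X_\rD+\bar w_\rD)$ and $\Opt(v_\rH|X_\rH+\bar w_\rH)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:DW}, $I$ maximizes $v_\rS|X_\rS+w$ for every $w\in\Omega_\rS$. So a base $J$ maximizes the average of these functions if and only if it maximizes each of them. Equivalently, $J\subseteq X_\rS$ and $\gamma_\rS(e,J)\le0$ for all $e\in X_\rS$. Every $J\in[I]$ has this property on both sides. Conversely, if $J$ has it on both sides, then Lemma~\ref{lem:mono} gives $\gamma_\rS(\cdot,J)=\gamma_\rS(\cdot,I)$ for both $\rS$. Then $J$ is stable and lies in $[I]$.
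\end{proof}

\begin{lemma}\label{lem:lattice}
For every ordered pair $(I,J)$ of stable bases, there are stable bases $K,L$ with the following properties.
\begin{enumerate}
\item[\rm (i)] $\chi_K+\chi_L=\chi_I+\chi_J$.
\item[\rm (ii)] $\gamma_\rD(e,I)>0$ for $e\in K\setminus I$, and $\gamma_\rH(e,J)>0$ for $e\in L\setminus J$.
\item[\rm (iii)] $[K]$ is the meet and $[L]$ is the join of $[I]$ and $[J]$.
\item[\rm (iv)] $\gamma_\rH(e,K)=\max\{\gamma_\rH(e,I),\gamma_\rH(e,J)\}$ for all $e\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $w\in\Omega_\rD$ and $w'\in\Omega_\rH$. Let $K$ be a maximizer of $(v_\rD+w)|(I\cup J)$ with $|K\cap I|$ maximum. Let $L$ be a maximizer of $(v_\rH+w')|(I\cup J)$ with $|L\cap J|$ maximum.

Let $e\in K\setminus I$, and let $f\in I\setminus K$ be given by (V) for $K,I,e$. By the choice of $K$, we have $(v_\rD+w)(K-e+f)<(v_\rD+w)(K)$. Hence $\gamma_\rD(e,I)>0$. Together with the symmetric argument, this proves (ii).

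For $e\in K\setminus I$, Lemma~\ref{lem:mono} and \eqref{eq:stable} now give $\gain_{v_\rH+w'}(e,L)\le\gamma_\rH(e,I)<0$, so $e\notin L$. Symmetrically, $L\setminus J$ is disjoint from $K$. Thus $K\cap L\subseteq I\cap J$ and $K\cup L\subseteq I\cup J$. All four sets have $\rho$ elements, so (i) follows.

By (i), $K$ determines $L$ and vice versa. Since $K$ was chosen without reference to $w'$, and $L$ without reference to $w$, neither depends on the scenarios. Therefore $\gamma_\rD(e,K)\le0$ for all $e\in I\cup J$, and Lemma~\ref{lem:mono} gives
\begin{equation}\label{eq:min}
\gamma_\rD(e,K)\le\min\{\gamma_\rD(e,I),\gamma_\rD(e,J)\}\qquad(e\in E).
\end{equation}

We next study $K$ on the side $\rH$. Let $w'\in\Omega_\rH$ be arbitrary, and put $u:=v_\rH+w'$. For a base $B$ of $u$, let $\psi(B):=(u(B),|B\setminus I|)$, ordered lexicographically.

\begin{claim}\label{claim:exchange}
Let $B$ be a base of $u$ and $g\in K\setminus B$. There are $P\in\{I,J\}$ containing $g$ and $h\in B\setminus P$ such that
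\[
u(P)+u(B)\le u(P-g+h)+u(B+g-h),
\]
and such that $\psi(B+g-h)>\psi(B)$ if $h\in K$.
\end{claim}
\begin{proof}
Take $P:=I$ if $g\in I$, and $P:=J$ otherwise. Obtain $h$ from (V), and suppose that $h\in K$. If $P=I$, then (ii) and \eqref{eq:stable} give $\gamma_\rH(h,I)<0$, so $u(B+g-h)>u(B)$. If $P=J$, then \eqref{eq:min} gives $\gamma_\rD(h,J)\ge0$. Hence $\gamma_\rH(h,J)\le0$ and $u(B+g-h)\ge u(B)$. In this case $g\notin I$ and $h\in K\setminus J\subseteq I$, so the second coordinate of $\psi$ increases.
\end{proof}

Choose a base $B$ of $u$ that lexicographically maximizes $(|B\cap K|,\psi(B))$. If some $g$ were in $K\setminus B$, then Claim~\ref{claim:exchange} would give a better base $B+g-h$. Hence $K=B$ is a base of $v_\rH$. We now show that
\begin{equation}\label{eq:max}
\gamma_\rH(e,K)\le\max\{\gamma_\rH(e,I),\gamma_\rH(e,J)\}\qquad(e\in E).
\end{equation}
This is clear for $e\in K\subseteq I\cup J$. Suppose that $e\notin K$ and $\gain_u(e,K)>-\infty$. Choose $g\in K$ such that $B:=K+e-g$ maximizes $\psi$ among the bases of this form, and apply Claim~\ref{claim:exchange}. If $h\in K$, then $K+e-h$ contradicts the choice of $g$. So $h=e$, and
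\[
\gain_u(e,K)=u(B)-u(K)\le u(P-g+e)-u(P)\le\gamma_\rH(e,P).
\]
Since $w'$ was arbitrary, \eqref{eq:max} follows.

By \eqref{eq:min} and \eqref{eq:max}, an element that blocks $K$ also blocks $I$ or $J$. So $K$ is stable, and $K\le I,J$. Lemma~\ref{lem:polarity}(d) and \eqref{eq:max} give (iv). If a stable base $Q$ satisfies $Q\le I,J$, then $\gamma_\rD(\cdot,Q)\le0$ on $I\cup J\supseteq K$, so $Q\le K$. Thus $[K]$ is the meet. By symmetry, $L$ is stable and $[L]$ is the join.
\end{proof}

Let $E^*$ be the union of all the stable bases. For a stable base $I$, define
\[
\pro(I):=\{e\in E^*\mid\gamma_\rD(e,I)\ge0\},\qquad\rej(I):=\{e\in E^*\mid\gamma_\rH(e,I)<0\},
\]
and $\act(I):=\pro(I)\setminus\rej(I)$. These are the {\em proposed}, {\em rejected}, and {\em active} elements. They depend only on $[I]$. We have $I\subseteq\act(I)$, and stability gives $\gamma_\rD(e,I)=\gamma_\rH(e,I)=0$ for $e\in\act(I)$.

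\begin{lemma}\label{lem:hom}
Let $I,J$ be stable bases.
\begin{enumerate}
\item[\rm (i)] $\rej(I)\subseteq\pro(I)$.
\item[\rm (ii)] $I\le J$ if and only if $\rej(I)\subseteq\rej(J)$.
\item[\rm (iii)] Both $\rej$ and $\pro$ map meets to intersections and joins to unions.
\end{enumerate}
In particular, the classes form a distributive lattice.
\end{lemma}
\begin{proof}
(i) Let $e$ lie in a stable base $Q$, and apply Lemma~\ref{lem:lattice} to $(I,Q)$. Then $e\in K\cup L$. If $e\in K$, then $\gamma_\rD(e,I)\ge\gamma_\rD(e,K)=0$, so $e\in\pro(I)$. If $e\in L$, then $\gamma_\rH(e,I)\ge\gamma_\rH(e,L)=0$, so $e\notin\rej(I)$.

(ii) Necessity follows from Lemma~\ref{lem:polarity}(d). Conversely, let $\rej(I)\subseteq\rej(J)$. Each $e\in J$ lies outside $\rej(I)$, so $\gamma_\rD(e,I)\le0$ by \eqref{eq:stable}. Hence $I\le J$.

(iii) By Lemma~\ref{lem:lattice}(iv), $\rej$ maps meets to intersections. By (ii), its value at the join of $[I]$ and $[J]$ contains $\rej(I)\cup\rej(J)$. For the reverse inclusion, take $e\in E^*\setminus(\rej(I)\cup\rej(J))$ and a stable base $Q$ containing $e$. Let $K_1,L_1$ be given by Lemma~\ref{lem:lattice} for $(I,Q)$. Since $\gamma_\rD(e,I)\le0$, part (ii) of that lemma gives $e\notin K_1\setminus I$, and then part (i) gives $e\in L_1$. Likewise $e\in L_2$, where $L_2$ comes from $(J,Q)$. Applying the lemma to $(L_1,L_2)$ gives a stable base $L_3\ge I,J$ containing $e$. So $e\notin\rej(L_3)$, and by (ii), $e$ is not rejected at the join of $[I]$ and $[J]$.

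Finally, exchanging $\rD$ and $\rH$ turns $\rej(I)$ into $E^*\setminus\pro(I)$ and exchanges meets and joins. This gives the statement for $\pro$.
\end{proof}

\subsection{Blocks}

Partition $E^*$ into {\em blocks}, where two elements are in the same block if none of the sets $\pro(I)$ and $\rej(I)$ contains exactly one of them. A block $F$ is {\em active} for $I$ if $F\subseteq\act(I)$. Every block is active for some stable base. Define
\[
\mathcal B_F:=\{I\cap F\mid I\text{ is a stable base for which }F\text{ is active}\}.
\]

\begin{lemma}\label{lem:product}
For every stable base $I$, the class $[I]$ consists of all the sets obtained by choosing one member of $\mathcal B_F$ for each block $F$ active for $I$ and taking the union. Each $\mathcal B_F$ is the set of common bases of two matroids on $F$.
\end{lemma}
\begin{proof}
We first show that comparable stable bases can trade their parts on the elements that are active for both.

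\begin{claim}\label{claim:swap}
Let $I\le J$ and $Z:=\act(I)\cap\act(J)$. Then $(I\setminus Z)\cup(J\cap Z)\in[I]$ and $(J\setminus Z)\cup(I\cap Z)\in[J]$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:lattice} to the ordered pair $(J,I)$. Then $K\in[I]$ and $L\in[J]$. On $Z$ we have $\gamma_\rD(\cdot,J)=\gamma_\rH(\cdot,I)=0$, so part (ii) gives $K\cap Z\subseteq J$ and $L\cap Z\subseteq I$. By part (i), $K\cap Z=J\cap Z$ and $L\cap Z=I\cap Z$. Moreover, $I\cup K\subseteq\act(I)$ and $J\cup L\subseteq\act(J)$, and these two active sets are disjoint outside $Z$. So part (i) also gives $K\setminus Z=I\setminus Z$ and $L\setminus Z=J\setminus Z$.
\end{proof}

Call $W\subseteq\act(I)$ a {\em separator} if $(I_1\setminus W)\cup(I_2\cap W)\in[I]$ for all $I_1,I_2\in[I]$. Separators are closed under intersection and under complementation in $\act(I)$. If $J$ is comparable with $I$, then $Z:=\act(I)\cap\act(J)$ is a separator. Indeed, Claim~\ref{claim:swap} first gives $J':=(J\setminus Z)\cup(I_2\cap Z)\in[J]$, and then $(I_1\setminus Z)\cup(J'\cap Z)\in[I]$. This separator is a union of blocks.

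Let $e,f\in\act(I)$ lie in different blocks. For some stable base $Q$, either $\rej(Q)$ or $\pro(Q)$ contains exactly one of them. Take $J$ from the join of $[I]$ and $[Q]$ in the first case, and from their meet in the second. By Lemma~\ref{lem:hom}, $\act(J)$ contains exactly one of $e,f$. Hence every block active for $I$ is a separator. This means that $[I]$ is the product of its traces on the active blocks.

Suppose that $F$ is active for both $I$ and $Q$. By Lemma~\ref{lem:hom}, it is also active for their meet. Two applications of Claim~\ref{claim:swap} carry $Q\cap F$ to a member of the meet and then to a member of $[I]$. So the trace of $[I]$ on $F$ is all of $\mathcal B_F$, which proves the first statement.

It follows that $\mathcal B_F=\{A\subseteq F\mid(I\setminus F)\cup A\in[I]\}$. This is the set of common bases of the minors $({\bf N}/(I\setminus F))|F$, where ${\bf N}$ ranges over the two matroids in Lemma~\ref{lem:class}.
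\end{proof}

Let $V$ contain two symbols $F^+,F^-$ for each block $F$. Define
\[
\Phi(I):=\{F^+\mid F\subseteq\pro(I)\}\cup\{F^-\mid F\subseteq\rej(I)\},\qquad
\mathcal F:=\{\Phi(I)\mid I\text{ is stable}\}.
\]
By Lemma~\ref{lem:hom}, the members of $\mathcal F$ correspond bijectively to the classes, and $\mathcal F$ is closed under union and intersection. Let $\Phi_{\min}$ and $\Phi_{\max}$ be its least and greatest members. Write $a\to b$ if every member containing $a$ contains $b$. For $a\in\Phi_{\max}$, the least member containing $a$ is $\{b\mid a\to b\}$. Hence $\mathcal F$ consists exactly of the sets between $\Phi_{\min}$ and $\Phi_{\max}$ that are closed under $\to$. Note that $F^-\to F^+$ for every block $F$.

\begin{theorem}\label{thm:rep}
The stable bases are exactly the sets
\[
\bigcup_{F\colon F^+\in\Phi,\ F^-\notin\Phi}A_F\qquad(\Phi\in\mathcal F,\ A_F\in\mathcal B_F).
\]
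In polynomial time, we can compute the blocks, the sets $\Phi_{\min}$ and $\Phi_{\max}$, the relation $\to$, and polynomial-time oracles for the two matroids of each block.
\end{theorem}
\begin{proof}
The first statement is Lemma~\ref{lem:product}. For the second, run Algorithm~\ref{alg:main} with $R_0=\emptyset$ and with $R_0=\{g\}$ for each $g\in E$. Denote the outputs other than {\bf null} by $I_\emptyset$ and $I_g$, and call them {\em generators}.

Let $J$ be a stable base. By Theorem~\ref{thm:exist}, $I_\emptyset\le J$. Also, for each $g\in\rej(J)$, the generator $I_g$ exists and satisfies $I_g\le J$ and $g\in\rej(I_g)$. By Lemma~\ref{lem:hom}, $[J]$ is the join of the classes of these generators. Hence $\pro(J)$, $\rej(J)$, and $\Phi(J)$ are the unions of the corresponding sets for these generators.

In particular, each $e\in J$ is proposed at some generator $I\le J$, and it is not rejected there. So its block is active for $I$, and Lemma~\ref{lem:product} shows that $e$ lies in a member of $[I]$. Thus $E^*$ is the union of the members of the classes of the generators. We can compute it by Lemmas~\ref{lem:edmonds}(ii) and \ref{lem:class}.

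We can then compute $\pro(I)$ and $\rej(I)$ for each generator $I$. By the description of $\pro(J)$, $\rej(J)$, and $\Phi(J)$ as unions, the blocks, $\Phi_{\min}$, $\Phi_{\max}$, and $\to$ can all be read off from the generators. Each block is active for some generator, and the proof of Lemma~\ref{lem:product} then gives its two matroids.
\end{proof}

\subsection{Minimum cost and linear description}

\begin{theorem}\label{thm:cost}
In both the ordinal and the valuated model, we can find a minimum-cost stable solution, or decide that no stable solution exists, in strongly polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduction}, with cost $0$ on $U$, it suffices to treat the valuated model. Test existence by Theorem~\ref{thm:exist}, and compute the representation in Theorem~\ref{thm:rep}. For each block $F$, find a cheapest member $A_F$ of $\mathcal B_F$ by Lemma~\ref{lem:edmonds}(ii). Give $F^+$ the weight $c(A_F)$ and $F^-$ the weight $-c(A_F)$. Since $F^-\to F^+$, the weight of $\Phi(I)$ is the minimum cost of a member of $[I]$. A minimum-weight member of $\mathcal F$ is a minimum-weight closed set of a directed graph, which can be found by one minimum cut computation~\cite{P76}. We output the union of the sets $A_F$ over its active blocks.
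\end{proof}

For a block $F$, let $k_F\ge1$ be the size of the members of $\mathcal B_F$. For $A\subseteq F$, let $\mu_F(A)$ be the smaller of the ranks of $A$ in the two matroids of $F$.

\begin{theorem}\label{thm:polytope}
A vector $x\in\mathbb R^E$ lies in the convex hull of the stable bases if and only if $x\ge0$, $x(E\setminus E^*)=0$, and some $y\in[0,1]^V$ satisfies
\begin{align*}
&y(a)=1\ \ (a\in\Phi_{\min}),\qquad y(a)=0\ \ (a\notin\Phi_{\max}),\qquad y(a)\le y(b)\ \ (a\to b),\\
&x(F)=k_F\bigl(y(F^+)-y(F^-)\bigr),\qquad x(A)\le\mu_F(A)\bigl(y(F^+)-y(F^-)\bigr)
\end{align*}
for all blocks $F$ and all $A\subseteq F$. Moreover, $y$ can be replaced by an affine function of $x$ that is computable in polynomial time.
\end{theorem}
\begin{proof}
For a stable base $I$, the pair $(\chi_I,\chi_{\Phi(I)})$ satisfies the system. This proves necessity.

Conversely, let $(x,y)$ be a solution. Choose $\theta\in[0,1)$ uniformly at random and put $\Phi:=\{a\mid y(a)>\theta\}$. Then $\Phi\in\mathcal F$, and a block $F$ is active with probability $z_F:=y(F^+)-y(F^-)$. If $z_F=0$, then $x$ vanishes on $F$. Otherwise, by Lemma~\ref{lem:edmonds}(iii), the restriction of $x/z_F$ to $F$ is the expected characteristic vector of a random member $A_F$ of $\mathcal B_F$. Choose these members independently of $\theta$. By Theorem~\ref{thm:rep}, their union over the active blocks is a stable base, and its expected characteristic vector is $x$.

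It remains to eliminate $y$. Let $a\in\Phi_{\max}\setminus\Phi_{\min}$. Put $\Phi:=\{b\mid a\to b\}$ and $C:=\{b\in\Phi\mid b\to a\}$. Both $\Phi$ and $\Phi\setminus C$ belong to $\mathcal F$. By Lemma~\ref{lem:hom}(ii), distinct classes have distinct rejected sets, so $C$ contains some $F^-$. Then $F^+\in\Phi$, and $F^+\notin C$ because $F$ is active for some stable base. The system gives
\[
y(a)=y(F^-)=y(F^+)-x(F)/k_F.
\]
The least member of $\mathcal F$ containing $F^+$ is a proper subset of $\Phi$. So induction on $|\Phi|$ expresses $y(a)$ as an affine function of $x$.
\end{proof}

In the ordinal model, the polytope of the instance in Lemma~\ref{lem:reduction} is invariant under permutations of $U$. We therefore obtain a linear description of the convex hull of the stable common independent sets by setting each coordinate in $U$ to $(\rho-x(E))/|U|$, where $E$ is the original ground set.

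\section{Limits of the Model}\label{sec:hard}

We return to two matroids and let $\succ_\rD,\succ_\rH$ be asymmetric relations. The definitions of ${\bf dom}_\rS(I)$ and of super-stability still make sense. Following \cite{IMS03,CJ18}, one may also treat incomparable elements as tied. We call $I$ {\em strongly stable in the wide sense} if \eqref{eq:ordinal} holds with $E_2=E$, where $f\succsim_\rS e$ is read as $e\not\succ_\rS f$. This relation $\succsim_\rS$ need not be transitive, even if $\succ_\rS$ is.

\begin{theorem}\label{thm:hard}
The following problems are NP-complete, even if ${\bf M}_\rD$ is a partition matroid and ${\bf M}_\rH$ is given by a $0/1$ matrix over the rationals.
\begin{enumerate}
\item[\rm (i)] Decide whether a super-stable common independent set exists, where $\succ_\rD$ is a linear order and $\succ_\rH$ is acyclic.
\item[\rm (ii)] Decide whether some common independent set is strongly stable in the wide sense, where $\succ_\rD$ is empty (all the elements are tied) and $\succ_\rH$ is a strict partial order.
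\end{enumerate}
\end{theorem}
\begin{proof}
Both problems are in NP. We reduce from the following NP-complete problem~\cite[Problem~LO4]{GJ79}. Given a family of $3$-element subsets $C$ of $\{1,\dots,p\}$, decide whether some set $T$ satisfies $|T\cap C|=1$ for all $C$.

The ground set has elements $a_i,b_i$ for each $i$ and $h_C,y_C,z_C$ for each $C$. The independent sets of ${\bf M}_\rD$ are the sets that contain at most one element of each pair $\{a_i,b_i\}$ and each pair $\{y_C,z_C\}$. In ${\bf M}_\rH$, the elements $a_i,h_C,z_C$ are distinct unit vectors, and
\[
b_i=a_i+\sum_{C\ni i}h_C,\qquad y_C=h_C+\sum_{i\in C}a_i.
\]
For $T\subseteq\{1,\dots,p\}$, let $I_T$ consist of all $h_C$, all $z_C$, the $b_i$ with $i\in T$, and the $a_i$ with $i\notin T$. This is a common base. When $y_C$ is expanded in this base, the coefficient of $h_C$ is $1-|T\cap C|$. Therefore
\begin{equation}\label{eq:gadget}
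h_C\notin{\sf D}_\rH(y_C,I_T)\iff|T\cap C|=1.
\end{equation}

(i) Let $\succ_\rD$ be a linear order with $b_i\succ_\rD a_i$ and $y_C\succ_\rD z_C$. For $\succ_\rH$, take a linear order that lists, from best to worst, the $h_C$, the $a_i$, the $b_i$, the $z_C$, and the $y_C$. Then delete the comparisons $h_C\succ_\rH y_C$.

Let $I$ be super-stable. None of $h_C,a_i,z_C$ is spanned in ${\bf M}_\rH$ by the elements preferred to it. Each of them is therefore in $I$ or in ${\bf dom}_\rD(I)$. So $I$ contains every $h_C$, one element of each pair $\{a_i,b_i\}$, and one element of each pair $\{y_C,z_C\}$. The elements of the first two kinds span $y_C$ in ${\bf M}_\rH$, so $y_C\notin I$. Thus $I=I_T$ for some $T$.

For any $T$, each $a_i\notin I_T$ is in ${\bf dom}_\rD(I_T)$, and each $b_i\notin I_T$ is in ${\bf dom}_\rH(I_T)$. The element $y_C$ is not in ${\bf dom}_\rD(I_T)$, and it is in ${\bf dom}_\rH(I_T)$ exactly when $h_C\notin{\sf D}_\rH(y_C,I_T)$. So \eqref{eq:gadget} completes the reduction.

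(ii) Let the only comparisons be $y_C\succ_\rH h_C$. There are no loops, and $y_C$ is not parallel to $h_C$ in ${\bf M}_\rH$. So ${\bf dom}_\rD(I)$ and ${\bf dom}_\rH(I)$ are always empty. Hence $I$ is strongly stable in the wide sense if and only if it is a common base and $h_C\notin{\sf D}_\rH(y_C,I)$ for every $y_C\notin I$. Since each $z_C$ is a coloop of ${\bf M}_\rH$, the common bases are exactly the sets $I_T$. Again \eqref{eq:gadget} completes the reduction.
\end{proof}

Consider the increasing hierarchy of linear orders, orders with ties, partial orders, and acyclic relations, as in \cite{CJ18}, and assume ${\rm P}\ne{\rm NP}$. Theorems~\ref{thm:exist} and \ref{thm:hard} settle all pairs of these types for matroids. Super-stability is polynomial-time solvable exactly when neither side goes beyond partial orders. Strong stability in the wide sense coincides with super-stability when one side has a linear order. It is therefore polynomial-time solvable exactly when neither side goes beyond ties, or one side has a linear order and the other does not go beyond partial orders.

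\appendix

\section{\texorpdfstringfallback M$^\natural$-Concave Valuations}\label{app:M}

Let $v\colon2^E\to\mathbb R\cup\{-\infty\}$, and call a set {\em feasible} if its value is finite. The function $v$ is {\em M$^\natural$-concave}~\cite{MS99} if there is a feasible set and all feasible sets $I,J$ satisfy the following conditions. Together they form the M-concave exchange axiom for the vectors $(-|I|,\chi_I)$.
\begin{description}
\item[(M1)] For every $e\in I\setminus J$, either some $f\in J\setminus I$ satisfies $v(I)+v(J)\le v(I-e+f)+v(J+e-f)$, or $|I|>|J|$ and $v(I)+v(J)\le v(I-e)+v(J+e)$.
\item[(M2)] If $|I|<|J|$, then some $f\in J\setminus I$ satisfies $v(I)+v(J)\le v(I+f)+v(J-f)$.
\end{description}
Suppose that each side has such a function $v_\rS$, given by a value oracle and one feasible set, and a list $\Omega_\rS$ of scenarios. Let $I$ be feasible for both sides. For $e\notin I$, let $\Gamma_\rS(e,I)$ be the maximum of $(v_\rS+w)(I')-(v_\rS+w)(I)$ over $w\in\Omega_\rS$ and over the sets $I'$ of the form $I+e$ or $I+e-f$ with $f\in I$. We call $I$ {\em stable} if the following conditions hold.
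\begin{itemize}
\item Neither side strictly gains by dropping an element of $I$ in any of its scenarios.
\item There is no $e\notin I$ for which $\Gamma_\rD(e,I)$ and $\Gamma_\rH(e,I)$ are non-negative and at least one is positive.
\end{itemize}
The choice $\Omega_\rS=\{0\}$ gives strong stability. The choice $\Omega_\rS=\{0\}\cup\{\delta\chi_{\{e\}}\mid e\in E_1\}$ gives non-uniform stability, where $\delta>0$ is sufficiently small and is handled symbolically. Indeed, an element of $E_1$ then blocks as soon as neither side loses by taking it.

\begin{theorem}
For M$^\natural$-concave valuations, we can find a minimum-cost stable set, or decide that no stable set exists, in strongly polynomial time.
\end{theorem}
\begin{proof}
Take $U$ and $\rho$ as in Lemma~\ref{lem:reduction}, and put $\hat v_\rS(B):=v_\rS(B\cap E)$ for the $\rho$-element subsets $B$ of $E\cup U$. We check (V) for bases $B,B'$ and $e\in B\setminus B'$. If $e\in E$, apply (M1). In its second alternative, $B'$ has more elements of $U$ than $B$ has, so we can take $f\in U\cap(B'\setminus B)$. If $e\in U$, take any $f\in U\cap(B'\setminus B)$. If there is none, then $|B\cap E|<|B'\cap E|$ and (M2) supplies $f$.

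Extend the scenarios and the costs by zero on $U$. Let $B$ be a common base and $I:=B\cap E$. Since $B$ meets $U$, we have $\gamma_\rS(e,B)=\Gamma_\rS(e,I)$ for $e\in E\setminus I$. The set $U\setminus B$ is non-empty. For $e$ in this set, $\gamma_\rS(e,B)$ is the larger of $0$ and the best gain of $\rS$ from dropping an element of $I$. So $B$ is stable if and only if $I$ is stable, and Theorem~\ref{thm:cost} applies.
\end{proof}

\end{document}
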